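\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bD}{\mathsf{D}}
\newcommand{\bS}{\mathsf{S}}
\newcommand{\bH}{\mathsf{H}}
\newcommand{\bE}{\mathsf{E}}
\newcommand{\bF}{\mathsf{F}}
\newcommand{\bX}{\mathsf{X}}
\newcommand{\bY}{\mathsf{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\diver}{div}
\newcommand{\Lnd}{L^2_{\bn,\diver}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
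\newtheorem*{Remarkno}{Remark}

\title[Concentrated polymers with chain coalescence]{A viscosity model for concentrated polymers with chain coalescence, finite-mass data and Flory's law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the model of Bul\'{\i}\v{c}ek, Gwiazda, S\"uli and \'Swierczewska-Gwiazda, in which generalized Navier--Stokes equations are coupled to equations for polymer chains and monomers. We add polymerization between chains, with a coagulation kernel that may be unbounded in the lengths and may depend on the shear rate. Global weak solutions, renormalized in the polymer equation, are constructed for chain distributions of finite number and mass. Polymer is present almost everywhere at positive times, so the viscosity may depend on quotients of moments. For bounded monotone kernels the mass is conserved, however fast the diffusion of long chains degenerates. For these kernels, and data satisfying pointwise bounds, we remove every growth restriction on the viscosity as a function of the moments. This covers Flory's exponential law for the weight-averaged chain length.
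\end{abstract}

\maketitle

\section{Viscosity models with chain coalescence -- formulation of the problem}

The viscosity of a concentrated polymer solution depends on the lengths of the dissolved chains, and these lengths change through reactions whose rates depend on the flow. Bul\'{\i}\v{c}ek, Gwiazda, S\"uli and \'Swierczewska-Gwiazda \cite{BGSS} described this feedback by a system for the velocity $\bv$, the distribution $\psi$ of chains of length $r$, and the monomer concentration $\phi$. Their Theorem~1.1 gives global weak solutions for stresses of power growth $p>2d/(d+2)$ under four restrictions. Chains grow only by capturing monomers. The viscosity depends on one linear moment of $\psi$, with bounds that are uniform in that moment. Chains break at a uniformly distributed point, at a rate subject to monotonicity and regularity conditions. Finally, $r^{3/2}\psi$ is initially square integrable. The purpose of this paper is to lift these restrictions.

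\subsection{Viscosity laws and averaged chain lengths}
Let $M_j:=\int r^j\psi\dd r$. The number-averaged and weight-averaged chain lengths are $M_1/M_0$ and $M_2/M_1$. Flory \cite{Flory} found for linear polyesters that
\begin{equation}\label{flory}
\nu\sim\exp\big(c\sqrt{M_2/M_1}\big),
\end{equation}
and power laws with exponent close to $3.4$ are common for entangled chains \cite{BF}. Although \eqref{flory} motivates the model of \cite{BGSS}, the theorem proved there does not cover it. The quotient has no continuous extension to $\psi=0$, and the viscosity is unbounded. We address both points.

We also let the power-law index depend on the moments. Unsteady flows with a concentration-dependent index were treated by Ko \cite{Ko} in the shear-thickening range, through H\"older continuity of the concentration. No such continuity is used here.

\subsection{Polymerization between chains}
The closing remark of \cite{BGSS} proposes to add the joining of two chains, that is, a Smoluchowski coagulation operator. For the spatially homogeneous equation with joining, see \cite{LW}. In the presence of a space variable this operator is a pointwise product in $x$, so the mass does not control it.

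For coagulation with diffusion in a medium at rest, Lauren\c{c}ot and Mischler constructed $L^1$ solutions for discrete sizes \cite{LMd}, and for continuous sizes under detailed balance or a monotonicity condition \cite{LMc}. Norris \cite{Norris} dispenses with monotonicity under a different growth bound. The results on mass conservation in \cite{Bouton,CDF,HR,Norris,Shindin} rest on duality or heat kernel estimates and impose quantitative conditions on the diffusion rates. Those estimates are not at our disposal, because the drift lies only in the energy class and the diffusion rate may decay arbitrarily fast. All our bounds for $\psi$ will therefore be independent of the velocity.

\subsection{The complete model}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded connected Lipschitz domain. Let $T>0$, $Q:=(0,T)\times\Omega$, $r_0\ge0$ and $\R_0:=(r_0,\infty)$. The operators $\nabla$, $\diver$, $\Delta$ and the symmetric gradient $\bD$ act in $x$. We consider
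\begin{align}
\partial_t\bv+\diver(\bv\otimes\bv)+\nabla q-\diver\bS(\tilde\psi,\bD\bv)&=\bff,\qquad\diver\bv=0,\label{NS}\\
\partial_t\psi+\bv\cdot\nabla\psi+\phi\,\tau(r)\partial_r\psi-A(r)\Delta\psi&=\cF(\psi)+\cC(\psi),\label{psi}\\
\partial_t\phi+\bv\cdot\nabla\phi-A_0\Delta\phi&=P(\psi)-\phi N(\psi).\label{phi}
\end{align}
The stress depends on a vector of finitely many moments:
\[
\bS(m,\bD):=\nu(m,|\bD|)\bD,\qquad\tilde\psi:=\int_{\R_0}\gamma\psi\dd r,\qquad\gamma:\R_0\to(0,\infty)^I .
\]
Chain distributions are extended by zero to $r\le r_0$. The fragmentation and coagulation operators are $\cF(\psi):=\cF^+(\psi)-\beta\psi$ and $\cC:=\cC^+-\cC^-$, where
\begin{gather*}
\cF^+(\psi)(r):=2\int_r^\infty\beta(s)\kappa(r,s)\psi(s)\dd s,\\
\cC^+(\psi)(r):=\frac12\int_0^rk(r-s,s)\psi(r-s)\psi(s)\dd s,\qquad
\cC^-(\psi)(r):=\psi(r)\int_{\R_0}k(r,s)\psi(s)\dd s .
\end{gather*}
The rates $\beta(r)=\beta(r,\bv,\bD\bv)$ and $k(r,s)=k(r,s,\bv,\bD\bv)$ may depend on the flow. Monomers are consumed and released according to
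\[
N(\psi):=\int_{\R_0}(r\tau)'\psi\dd r,\qquad P(\psi):=2\int_0^{r_0}r\int_{\R_0}\beta(s)\kappa(r,s)\psi(s)\dd s\dd r .
\]
We prescribe initial values $\bv_0,\psi_0,\phi_0$ and homogeneous Neumann conditions for $\psi$ and $\phi$ on $\partial\Omega$. The velocity satisfies either Navier's condition $\bv\cdot\bn=0$, $(\bS\bn)_{\rm tan}=-\alpha^*\bv$, with $\alpha^*\ge0$, or the no-slip condition $\bv=0$. The system of \cite{BGSS} has $k=0$, $I=1$, $\kappa(r,s)=1/s$ and Navier's condition.

\subsection{Assumptions on the parameters}
Below, $K$ and $K_1$ are positive constants.
\begin{itemize}
\item[(A1)] $A_0>0$. The function $A$ is measurable and positive, and $A$ and $1/A$ are bounded on bounded subsets of $\R_0$.
\item[(A2)] $\tau$ is Lipschitz and nondecreasing, $\tau(r_0)=0$, $(r\tau)'\ge r_0/K$ and $\tau+(1+r)\tau'\le K$.
\item[(A3)] $\beta$ is continuous and $0\le\beta\le K$. The function $\kappa$ is measurable, and $\kappa(\cdot,s)$ is a probability density on $(0,s)$ with $\kappa(r,s)=\kappa(s-r,s)$.
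\item[(A4)] $k$ is continuous, nonnegative and symmetric in $(r,s)$. For each finite $R$, the function
\[
\bar k_R(s):=\sup\{k(r,s,\bu,\bD):\ r_0<r\le R,\ \bu\in\R^d,\ \bD\in\R^{d\times d}\}
\]
is bounded on bounded sets and is $o(s)$ as $s\to\infty$. We call $k$ \emph{monotone} if it is nondecreasing in $r$. When $k$ is bounded, we take $K\ge\sup k$.
\item[(A5)] $\gamma$ is measurable, and one of the following holds:
\begin{itemize}
\item[(a)] $|\gamma|\le K(1+r)$ and $\gamma(r)=o(r)$ as $r\to\infty$;
\item[(b)] $|\gamma|\le K(1+r)$ and $k$ is bounded and monotone;
\item[(c)] $k=0$, $|\gamma|\le w$ and $w\psi_0\in L^1(\Omega\times\R_0)$, where $w\in C^1([r_0,\infty))$ and $0\le w'\le Kw$.
\end{itemize}
\item[(A6)] $\nu:(0,\infty)^I\times[0,\infty)\to[0,\infty)$ is continuous and $\bS(m,\cdot)$ is strictly monotone. There are $b\in[0,1)$ and numbers $\frac{2d}{d+2}<p_-\le p(m)\le p_+<\infty$ such that
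\begin{equation}\label{growth}
|\bS(m,\bD)|\le K_1(1+|m|)^b(1+|\bD|)^{p(m)-1},\qquad\bS(m,\bD)\cdot\bD\ge K_1^{-1}|\bD|^{p(m)}-K_1 .
\end{equation}
\end{itemize}
Assumption (A4) admits the kernels $r^{\lambda_1}s^{\lambda_2}+r^{\lambda_2}s^{\lambda_1}$ with $0\le\lambda_i<1$ and, if $r_0>0$, the Brownian kernel. A kernel that is independent of the lengths, as in the principle of equal reactivity, is bounded and monotone.

\subsection{The main results}
For $R\le\infty$ put $\Omega_R:=\Omega\times(r_0,R)$ and $Q_R:=(0,T)\times\Omega_R$. The word \emph{locally} and the subscript ${\rm loc}$ mean ``on $Q_R$ (or $\Omega_R$) for every finite $R$''. We set $\cX:=L^1(\R_0;(1+r)\dd r)$ and write $T_j$ for truncation at height $j$. The space $\Lnd$ is the $L^2$ closure of the solenoidal fields in $C_c^\infty(\Omega)^d$. The space $V_p$ consists of the solenoidal $\bw\in W^{1,p}(\Omega)^d$ with $\bw\cdot\bn=0$ on $\partial\Omega$, or with $\bw=0$ there in the no-slip case. Lebesgue measures are often omitted from integrals.

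If $\psi$ is merely integrable, the product $\bv\psi$ need not be, so we renormalize \eqref{psi}. For $\bv\in L^2(0,T;\Lnd)$ and $0\le a\in L^\infty(Q)$ let
\[
\cL u:=\partial_tu+\bv\cdot\nabla u+a\tau\partial_ru-A\Delta u .
\]
Given $g\in L^1_{\rm loc}$, we call $u\in C([0,T];L^1_{\rm loc})$ a \emph{renormalized solution} of $\cL u=g$ if $\nabla T_ju\in L^2_{\rm loc}$ for all $j$ and, for all $t$,
\begin{equation}\label{ren}
\begin{split}
\Big[\int_{\Omega_\infty}F(u)\varphi\Big]_0^t=\int_0^t\!\!\int_{\Omega_\infty}\Big(&F(u)\big(\partial_t\varphi+\bv\cdot\nabla\varphi+a\partial_r(\tau\varphi)\big)-A\nabla F(u)\cdot\nabla\varphi\\
&-AF''(u)|\nabla u|^2\varphi+F'(u)g\varphi\Big).
\end{split}
\end{equation}
Here $\varphi$ is Lipschitz on $\overline{Q_\infty}$ and vanishes for large $r$, and $F\in C^2(\R)$. We require that either $F'$ has compact support, or $F''$ has compact support and $\nabla\varphi=0$. In particular, $F(u)=u$ is allowed when $\nabla\varphi=0$.

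A \emph{weak solution} is a triple $(\bv,\psi,\phi)$ that takes the prescribed initial values and has the following properties for some $\sigma>1$. First, $\psi,\phi\ge0$, $\tilde\psi\in(0,\infty)^I$ almost everywhere in $Q$, and
\begin{gather*}
\bv\in C_{\rm weak}([0,T];\Lnd)\cap L^{p_-}(0,T;V_{p_-}),\qquad\bS:=\bS(\tilde\psi,\bD\bv)\in L^\sigma(Q)^{d\times d},\\
(1+r+|\gamma|)\psi\in L^\infty(0,T;L^1(\Omega_\infty)),\qquad\cC^\pm(\psi)\in L^1_{\rm loc},\\
\phi\in L^\infty(Q)\cap L^2(0,T;W^{1,2}(\Omega))\cap C([0,T];L^2(\Omega)).
\end{gather*}
Second, $\psi$ is a renormalized solution of \eqref{psi}. Third, for all $\bw\in V_{\sigma'}$ and $z\in W^{1,2}(\Omega)\cap L^\infty(\Omega)$, in $\mathcal D'(0,T)$,
\begin{align}
\tfrac{\rm d}{{\rm d}t}(\bv,\bw)+(\bS-\bv\otimes\bv,\nabla\bw)+\alpha^*(\bv,\bw)_{\partial\Omega}&=\langle\bff,\bw\rangle,\label{wNS}\\
\tfrac{\rm d}{{\rm d}t}(\phi,z)+(A_0\nabla\phi-\phi\bv,\nabla z)&=(P(\psi)-\phi N(\psi),z).\label{wphi}
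\end{align}

\begin{Theorem}\label{T1}
Assume {\rm(A1)--(A6)} and let
\begin{equation}\label{data}
\bv_0\in\Lnd,\quad\bff\in L^{p_-'}\big(0,T;(W^{1,p_-}(\Omega)^d)^*\big),\quad0\le\phi_0\in L^\infty(\Omega),\quad0\le\psi_0\in L^1(\Omega;\cX),\quad\psi_0\not\equiv0 .
\end{equation}
Then there is a weak solution with the following properties.
\begin{itemize}
\item[(i)] For every $t\in[0,T]$,
\begin{gather}
\frac12\|\bv(t)\|_2^2+\int_0^t\Big((\bS,\bD\bv)+\alpha^*(\bv,\bv)_{\partial\Omega}\Big)\le\frac12\|\bv_0\|_2^2+\int_0^t\langle\bff,\bv\rangle,\label{energy}\\
\int_\Omega\phi(t)+\int_{\Omega_\infty}r\psi(t)\le\int_\Omega\phi_0+\int_{\Omega_\infty}r\psi_0=:E_0 .\label{mass}
\end{gather}
\item[(ii)] If $k$ is bounded and monotone, then equality holds in \eqref{mass}.
\item[(iii)] Suppose that $\kappa(r,s)\le K/s$ and $W\psi_0\in L^2(\Omega_\infty)$, where $W:=(1+r)^\alpha$. Let either $k=0$ and $\alpha\ge0$, or $k$ be monotone and $0\le\alpha\le1$. Then $W\psi\in L^\infty(0,T;L^2(\Omega_\infty))$, $\sqrt A\,W\nabla\psi\in L^2(Q_\infty)^d$, and $W\psi(t)\to W\psi_0$ in $L^2$ as $t\to0$. Moreover, \eqref{psi} holds in the usual weak sense, that is, \eqref{ren} holds with $F(u)=u$ for all $\varphi$.
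\item[(iv)] For Navier's condition and $\Omega\in C^{1,1}$ there is a pressure $q\in L^\sigma(Q)$ such that \eqref{wNS}, with $(q,\diver\bw)$ added on the right, holds for all $\bw\in W^{1,\sigma'}(\Omega)^d$ with $\bw\cdot\bn=0$.
\end{itemize}
\end{Theorem}

The existence result of \cite{BGSS}, for $A$ bounded near $r_0$, is contained in the case $k=0$, $b=0$, $p_-=p_+$, $\alpha=3/2$, with a polynomial weight in (A5)(c). A scalar weight $\gamma\ge0$ is handled by using the pair $(\gamma+1,1)$ and the viscosity $\nu((m_1-m_2)_+,\cdot)$. For $\psi_0=0$ that system decouples.

In the second theorem the dependence of the viscosity on the moments is subject to no growth condition.

\begin{Theorem}\label{T2}
Assume {\rm(A1)--(A4)} and \eqref{data}. Let $r_0>0$, $\kappa(r,s)\le K/s$, and let $k$ be bounded and monotone. Let $\gamma$ be measurable with $|\gamma|\le K(1+r)^\theta$. Assume {\rm(A6)} only locally in $m$: on each compact subset of $(0,\infty)^I$, \eqref{growth} holds with $K_1$ and $p_+$ depending on the set. Suppose that
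\begin{equation}\label{two}
\psi_0\le B_0r^{-1}(1+r)^{-\theta_1}\ \text{ in }\Omega_\infty,\qquad\psi_0\ge c_0\ \text{ in }\Omega_{r_1},
\end{equation}
for some $\theta_1>\max(\theta,1)$, $B_0,c_0>0$ and $r_1>r_0$. Then there is a weak solution satisfying {\rm(i)--(iv)}, and $\tilde\psi$ takes its values in a compact subset of $(0,\infty)^I$.

If the local form of {\rm(A6)} holds on $[0,\infty)^I$, then a weak solution satisfying {\rm(i)--(iv)}, with $\tilde\psi$ bounded, exists without the lower bound in \eqref{two}.
\end{Theorem}

With $\gamma=(r,r^2)$, Theorem~\ref{T2} applies to
\[
\nu=\exp\big(c\sqrt{M_2/M_1}\big)\,\big(1+|\bD\bv|^2\big)^{\frac{p(M_2/M_1)-2}{2}}
\]
for any continuous function $p$ with $\inf p>2d/(d+2)$. The required decay is $\psi_0=O(r^{-3-\varepsilon})$. The exponent $3$ cannot be lowered, since $M_2$ must be finite.

The main difficulty is to exclude concentration of $\psi$ and escape of mass to $r=\infty$ without any information on the drift. Section~\ref{S3} does this by comparing $\psi$ with functions that do not depend on $x$. Section~\ref{S2} provides the linear theory and a compactness lemma for the stress, and Section~\ref{S4} contains the construction.

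\section{Analytical framework}\label{S2}

From now on
\[
\Phi:=\max(2K^2,\|\phi_0\|_\infty),\qquad\chi_R(r):=\min\big(1,(2-r/R)_+\big),
\]
and the coefficient $a$ in $\cL$ satisfies $0\le a\le\Phi$. By (A2), $a\tau\le\Phi K$, $a\tau'\le\Phi K$ and $\tau\le Kr$.

\subsection{The linear parabolic-hyperbolic equation}
The first lemma adapts the renormalization arguments of DiPerna and Lions \cite{DL1} and of Blanchard and Murat \cite{BM}. Since $\nabla u=0$ almost everywhere on level sets, \eqref{ren} extends by mollification to those $F\in C^1$ whose second derivative has finitely many jumps.

\begin{Lemma}[The solution operator]\label{Llin}
There is a linear map $\cG_{\bv,a}$ that assigns to $u_0,g\in L^1_{\rm loc}$ a renormalized solution $u=\cG_{\bv,a}(u_0,g)$ of $\cL u=g$, $u(0)=u_0$. For locally bounded data, $u$ is the only locally bounded function with $\nabla u\in L^2_{\rm loc}$ that satisfies \eqref{ren} with $F(u)=u$ for all $\varphi$. For all finite $R$ and locally Lipschitz $\zeta=\zeta(t,r)\ge0$,
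\begin{equation}\label{kato}
\Big[\int_{\Omega_R}\zeta u_+\Big]_0^t\le\int_0^t\!\!\int_{\Omega_R}\Big(u_+\big(\partial_t\zeta+a\partial_r(\tau\zeta)\big)+\zeta g\one_{u>0}\Big),
\end{equation}
and consequently
\begin{equation}\label{contr}
\|u(t)\|_{L^1(\Omega_R)}\le e^{\Phi KT}\Big(\|u_0\|_{L^1(\Omega_R)}+\int_0^t\|g\|_{L^1(\Omega_R)}\Big).
\end{equation}
The same bound holds in the norm of $L^1(\Omega;\cX)$.
\end{Lemma}

\begin{proof}
\emph{Step 1: bounded data.} On $Q_R$, approximate $\bv$ in $L^2(0,T;\Lnd)$ by bounded fields, add $-\varepsilon\partial_r^2u$, and impose Neumann conditions. The solution of this uniformly parabolic problem is bounded by $\|u_0\|_\infty+T\|g\|_\infty$. Since $\int a\tau u\partial_ru\ge-\frac12\int a\tau'u^2$, testing by $u$ bounds $\nabla u$ and $\sqrt\varepsilon\,\partial_ru$ in $L^2$. A weak limit is a bounded weak solution for test functions vanishing near $r=R$.

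Let $u$ be any such solution, taken weakly continuous in time. Let $u_\delta$ be its mollification in $r$, using the values in $(r,r+\delta)$. For each $r$,
\[
\partial_tu_\delta=\diver(A\nabla u)_\delta-\bv\cdot\nabla u_\delta-a\tau\partial_ru_\delta+g_\delta+ac_\delta,\qquad c_\delta:=\tau\partial_ru_\delta-(\tau\partial_ru)_\delta .
\]
The right-hand side lies in $L^2(0,T;W^{1,2}(\Omega)^*)+L^1(Q)$, and $u_\delta\in L^2(0,T;W^{1,2}(\Omega))\cap L^\infty(Q)$. Mollification in time therefore justifies the test function $F'(u_\delta)\varphi$ and the chain rule. We integrate over $r$ and integrate by parts, using $\tau(r_0)=0$ and $\bv(t)\in\Lnd$. Friedrichs' commutator lemma gives $c_\delta\to0$ in $L^1$, while $\nabla u_\delta\to\nabla u$ and $(A\nabla u)_\delta\to A\nabla u$ in $L^2$. Hence \eqref{ren} holds for every $F\in C^2$. The choice $F(u)=u^2$ gives strong continuity in time.

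The same argument applies to a pair $u$ of solutions and $F\in C^2(\R^2)$. For $F\ge0$, take $\varphi$ to be $\zeta$ times a nonincreasing approximation of $\one_{r<R}$. This gives
\begin{equation}\label{chain}
\Big[\int_{\Omega_R}\zeta F(u)\Big]_0^t+\int_0^t\!\!\int_{\Omega_R}\zeta AF''(u)[\nabla u,\nabla u]\le\int_0^t\!\!\int_{\Omega_R}\Big(F(u)\big(\partial_t\zeta+a\partial_r(\tau\zeta)\big)+\zeta F'(u)g\Big).
\end{equation}
Convex approximations of $u_+$ yield \eqref{kato}. Applying it to $\pm u$ with $\zeta=1$ or $\zeta=1+r$, we get the two $L^1$ bounds from Gronwall's lemma. In particular the solutions are unique, and those constructed for different $R$ agree.

\emph{Step 2: integrable data.} By \eqref{contr}, $\cG_{\bv,a}$ extends continuously to $L^1_{\rm loc}$. Let $u^i$ correspond to the data $T_iu_0$, $T_ig$, so that $u^i\to u$ in $C([0,T];L^1(\Omega_R))$. For any bounded solution, \eqref{chain} with $F'=T_j$ gives
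\[
\int_{Q_R}A|\nabla T_ju|^2\le\int_{\Omega_R}|u_0||T_ju_0|+\int_{Q_R}(\Phi K|u|+|g|)|T_ju| .
\]
Apply this to $u^i$ and to $z:=u^i-u^l$. We obtain
\begin{equation}\label{trunc}
\sup_i\int_{Q_R}|\nabla T_ju^i|^2=o(j)\quad(j\to\infty),\qquad\int_{Q_R}|\nabla T_1z|^2\to0\quad(i,l\to\infty).
\end{equation}
In particular, $\nabla u^i$ converges in measure.

Fix $j$ and $J\ge4j$. Choose $0\le\Theta\in C^2$ with $\Theta''=1$ on $[-j,j]$, $\Theta''\ge-Cj/J$ everywhere, and $\Theta'=0$ outside $[-J,J]$. Choose $G\in C^2(\R;[0,1])$ vanishing near $0$ and equal to $1$ outside $(-1,1)$. Use \eqref{chain} with $\zeta=1$ and $F=\Theta(u^i)G(z)$. As $i,l\to\infty$, the right-hand side and the initial term tend to zero. By \eqref{trunc}, so do the terms containing $\nabla z$. Thus
\[
\limsup_{i,l\to\infty}\int_{Q_R\cap\{|u^i|\le j,\ |z|\ge1\}}A|\nabla u^i|^2\le\frac{Cj}{J}\sup_i\int_{Q_R}A|\nabla T_Ju^i|^2 ,
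\]
and the right-hand side vanishes as $J\to\infty$. Now $|\nabla u^i|\le|\nabla u^l|+|\nabla T_1z|+|\nabla u^i|\one_{|z|\ge1}$. Fixing $l$ large, we see that $|\nabla T_ju^i|^2$ is uniformly integrable. Vitali's theorem gives \eqref{ren} for $u$, and \eqref{kato} follows from it as before.
\end{proof}

If $\Lambda(t,r)$ is locally Lipschitz, uniqueness shows that $\Lambda=\cG_{\bv,a}(\Lambda(0),\cL\Lambda)$. Hence \eqref{kato} may be applied to $\pm(u-\Lambda)$.

\begin{Lemma}[Compactness of averages]\label{Lstab}
Let $\bv^n$ be bounded in $L^2(0,T;\Lnd)$, let $0\le a^n\le\Phi$, and let $g^n\rightharpoonup g$ in $L^1_{\rm loc}$. Put $u^n:=\cG_{\bv^n,a^n}(u_0,g^n)$. Then $\int\zeta u^n\dd r$ is relatively compact in $L^1(Q)$ for every $\zeta\in L^\infty(\R_0)$ with bounded support. If also $\bv^n\to\bv$ and $a^n\to a$ in $L^1(Q)$, then $u^n(t)\rightharpoonup\cG_{\bv,a}(u_0,g)(t)$ in $L^1_{\rm loc}$ for every $t$.
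\end{Lemma}

\begin{proof}
The $g^n$ are uniformly integrable on $Q_R$. By \eqref{contr}, replacing the data by $T_ju_0$ and $T_jg^n$ changes $u^n$ by an amount that tends to zero in $C([0,T];L^1(\Omega_R))$ as $j\to\infty$, uniformly in $n$. Weak limits of $T_jg^n$ are equally close to $g$. We may thus assume that the data are uniformly bounded.

Then $u^n$ is bounded, and $\nabla u^n$ is bounded in $L^2_{\rm loc}$. For $\zeta\in C_c^1(\R_0)$ the average is bounded in $L^2(0,T;W^{1,2}(\Omega))$, and its time derivative is bounded in the dual space. The Aubin--Lions lemma applies. General $\zeta$ are approximated in $L^1(\R_0)$. For the last assertion, pass to the limit in the weak formulation and use uniqueness.
\end{proof}

Both lemmas hold also for functions independent of $r$, with $\tau=0$ and $A=A_0$. We write $\cG^0_{\bv}$ for the corresponding operator.

\begin{Lemma}[Absence of vacuum]\label{Lpos}
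Let $u\ge0$ be a renormalized solution of $\cL u=g$ with $u(0)\not\equiv0$. Suppose that $g\ge-cu$ with $0\le c\in L^1_{\rm loc}$. Then $\int_{\R_0}u\dd r>0$ almost everywhere in $Q$.
\end{Lemma}

\begin{proof}
We use a logarithmic estimate. For $0<\delta<\frac12$ put $L:=|\ln\delta|$ and define $F_\delta$ on $[0,\infty)$ by
\[
F_\delta(0)=0,\qquad F_\delta'(u)=\frac1L\Big(\frac1{u+\delta}-\frac1{1+\delta}\Big)_+ .
\]
Then $F_\delta(u)\to\one_{u>0}$ boundedly as $\delta\to0$, $uF_\delta'\le1/L$, and $-F_\delta''\ge L(F'_\delta)^2$. The function $\varphi:=\chi_R(r-\Phi Kt)$ satisfies $\partial_t\varphi+a\partial_r(\tau\varphi)\ge0$. So \eqref{ren} gives
\[
\Big[\int_{\Omega_\infty}F_\delta(u)\varphi\Big]_0^t\ge L\int_0^t\!\!\int_{\Omega_\infty}A|\nabla F_\delta(u)|^2\varphi-\frac1L\int_{Q_\infty}c\varphi .
\]
Let $\delta\to0$. First, $\int\varphi\one_{u>0}$ at time $t$ is at least its initial value, which is positive for large $R$. Thus $u(t)\not\equiv0$ for all $t$. Second, $\nabla F_\delta(u)\to0$ in $L^2_{\rm loc}$, so $\one_{u>0}$ is independent of $x$, because $\Omega$ is connected. These two facts prove the claim.
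\end{proof}

\subsection{A div--curl lemma for the stress}
For stresses with standard growth, the weak limit is identified by Lipschitz truncation \cite{BDS,DRW}. Under (A6), the stress and the shear rate need not be bounded in dual Lebesgue spaces, so we work with their Young measure. The proof uses the blow-up, truncation and projection technique of \cite{FM,FMP}; see \cite{CDM} for a related div--curl lemma and \cite{SX} for parabolic constraints. For the basic properties of Young measures we refer to \cite{Mu}.

\begin{Lemma}\label{Ldc}
Let $\sigma>1$. Let $\bu^n\to0$ in $L^\sigma(Q)^d$ with $\diver\bu^n=0$, and let $\bD\bu^n\rightharpoonup0$ and $\bH^n\rightharpoonup0$ in $L^\sigma(Q)^{d\times d}$, with $\bH^n$ symmetric. Suppose that $\partial_t\bu^n-\diver\bH^n$ vanishes on solenoidal fields in $C_c^\infty(Q)^d$, and that $(\bD\bu^n,\bH^n)$ generates the Young measure $(\mu_z)_{z\in Q}$. Then almost every $z$ has the following property: if $\int(|\bD|^p+|\bH|^{p'})\dd\mu_z<\infty$ for some $p\in(1,\infty)$, then $\int\bD\cdot\bH\dd\mu_z=0$.
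\end{Lemma}

\begin{proof}
\emph{Step 1: blow-up.} Along a subsequence, $|\bD\bu^n|^\sigma+|\bH^n|^\sigma$ converges weakly$^*$ to a finite measure. With respect to parabolic cylinders, almost every $z=(t_0,x_0)$ is a point of finite upper density of this measure, and a Lebesgue point of $z\mapsto\int G\dd\mu_z$ for all $G$ in a countable dense subset of $C_0$. Fix such a point. On $U:=(-1,1)\times\{|x|<1\}$ set
\[
\bu_j(t,x):=j\,\bu^{n_j}(t_0+t/j^2,x_0+x/j),\qquad\bH_j(t,x):=\bH^{n_j}(t_0+t/j^2,x_0+x/j).
\]
If $n_j$ grows fast enough, these fields satisfy the hypotheses of the lemma on $U$, and $(\bD\bu_j,\bH_j)$ generates the constant Young measure $\mu:=\mu_z$. Assume that $\mu$ has the stated moments, and fix $1<s<\min(\sigma,p,p')$ and $0\not\equiv\eta\in C_c^\infty(U)$. We regard $U$ as a subset of the torus $(\R/2\pi\mathbb Z)^{1+d}$, drop the index $j$, and write $f\simeq g$ if $f-g\to0$ in $L^s$.

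\emph{Step 2: the localized equation.} Let $(\omega,\xi)$ be the Fourier variables. All multipliers below are set to zero for $\xi=0$. Let $\mathbb P$ be the Leray projection, and put
\[
\cA:=\Delta-\nabla\diver=\Delta\mathbb P,\qquad\Pi:=2\bD\Delta^{-1}\mathbb P\diver,\qquad B:=2\partial_t\Delta^{-1}.
\]
On symmetric fields $\Pi$ is an orthogonal projection, and $\Pi\bD=\bD\mathbb P$. The operator $B$ is skew-symmetric. The operators $(1\pm B/L)^{-1}$, $L>0$, have the symbols $L|\xi|^2/(L|\xi|^2\mp2i\omega)$. By the Marcinkiewicz multiplier theorem \cite{Gr}, they and $\Pi$ are bounded on every $L^q$, $1<q<\infty$. The bounds do not depend on $L$, because the hypotheses of that theorem are invariant under dilations of $\omega$.

Since $\cA(\partial_t\bu-\diver\bH)=0$ in $U$, we have
\[
\cA\big(\partial_t(\eta\bu)-\diver(\eta\bH)\big)=\partial_t\big([\cA,\eta]\bu\big)+\big(\partial_t\eta\,\cA\bu-[\cA\diver,\eta]\bH\big).
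\]
The two commutators have orders one and two in $x$. Applying $2\bD\Delta^{-2}$, we find
\[
B\bD\mathbb P(\eta\bu)-\Pi(\eta\bH)=Be_1+e_2,\qquad e_1\to0\text{ in }L^\sigma,\qquad e_2\rightharpoonup0\text{ in }L^\sigma_tW^{1,\sigma}_x .
\]
The function $e_3:=(1+B)^{-1}e_2$ also tends weakly to zero in $L^\sigma_tW_x^{1,\sigma}$, and $2\partial_te_3=\Delta(e_2-e_3)$. By the Aubin--Lions lemma, $e_3\to0$ in $L^\sigma$. Set $\bX:=\bD\mathbb P(\eta\bu)-e_1-e_3$ and $\bY:=\Pi(\eta\bH)+e_3$. As $\bu$ and $\diver(\eta\bu)$ tend to zero in $L^\sigma$, we obtain
\begin{equation}\label{BXY}
B\bX=\bY,\qquad\bX\simeq\eta\bD\bu\simeq\Pi(\eta\bD\bu),\qquad\bY\simeq\Pi(\eta\bH).
\end{equation}

\emph{Step 3: truncation.} Call a sequence $f$ \emph{$p$-regular} if $|f|^p$ is uniformly integrable. Our multipliers preserve this property, as one sees by splitting $f$ into a bounded part and a part that is small in $L^p$. For every $\lambda>0$,
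\begin{equation}\label{pair}
|\langle f,g\rangle|\le\lambda\|g\|_1+\|f\one_{|f|>\lambda}\|_p\|g\|_{p'} .
\end{equation}
So the pairing of a $p$-regular sequence with one that is bounded in $L^{p'}$ and small in $L^1$ is small.

Truncate $\bD\bu_j$ and $\bH_j$ at heights $\lambda_j\to\infty$. The truncated fields still generate $\mu$. If $\lambda_j$ grows slowly enough, the means over $U$ of their $p$-th and $p'$-th powers converge to the corresponding moments of $\mu$. The truncated fields are then $p$-regular and $p'$-regular, respectively. Let $\bE_0$ and $\bF_0$ be their products with $\eta$. Then $\bE_0\simeq\eta\bD\bu$ and $\bF_0\simeq\eta\bH$. Put $\bE:=\Pi\bE_0$ and $\bF:=\Pi\bF_0$. By \eqref{BXY} and \eqref{pair}, $\bE\simeq\bE_0\simeq\bX$, $\bF\simeq\bY$, and
\begin{equation}\label{lim}
\langle\bE,\bF\rangle=\langle\bE,\bF_0\rangle=\langle\bE_0,\bF_0\rangle+o(1)\to\int_U\eta^2\int\bD\cdot\bH\dd\mu .
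\end{equation}

\emph{Step 4: splitting of frequencies.} The symmetric operators $R_L:=(1-B^2/L^2)^{-1}$ and the skew-symmetric operators $Z_L:=L^{-1}BR_L$ are the half-sum and half-difference of $(1\mp B/L)^{-1}$. They are therefore bounded on $L^q$ uniformly in $L$. From $B\bX=\bY$ we get
\begin{equation}\label{RZ}
R_L\bY=LZ_L\bX,\qquad(1-R_L)\bX=-L^{-1}Z_L\bY\qquad(L>0).
\end{equation}
With $R':=R_L-R_{1/L}$, write
\[
\langle\bE,\bF\rangle=\langle(1-R_L)\bE,\bF\rangle+\langle\bE,R_{1/L}\bF\rangle+\langle R'\bE,\bF\rangle .
\]
By \eqref{RZ}, the upper limits of $\|(1-R_L)\bE\|_s$ and $\|R_{1/L}\bF\|_s$ as $j\to\infty$ are at most $C/L$. These fields are bounded in $L^p$ and $L^{p'}$, respectively, uniformly in $L$. By \eqref{pair}, the first two terms vanish when $j\to\infty$ and then $L\to\infty$.

For fixed $L$, \eqref{RZ} also gives $R'\bY=Z'\bX$ and $R'\bX=Z''\bY$, where $Z'$ and $Z''$ are linear combinations of $Z_L$ and $Z_{1/L}$. If $p\ge2$, then $R'\bF-Z'\bE$ is bounded in $L^{p'}$ and tends to zero in $L^s$. The third term is then $\langle\bE,Z'\bE\rangle+o(1)=o(1)$. If $p<2$, it is $\langle Z''\bF,\bF\rangle+o(1)=o(1)$ in the same way. Hence the limit in \eqref{lim} is zero.
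\end{proof}

\section{Uniform a priori estimates}\label{S3}

In this section (A1)--(A4) hold, and $\bv^n\in L^2(0,T;\Lnd)\cap L^1(0,T;W^{1,1}(\Omega)^d)$ and $0\le a^n\le\Phi$ are arbitrary. The operator $\cL$ and the rates are evaluated at these functions. Following the normalization in \cite{DL2}, we let $\cC_n$ be the coagulation operator with the kernel
\[
k_n:=\frac{\min(k,n)}{1+\|\psi\|_{\cX}/n},
\]
and we consider the regularized equation
\begin{equation}\label{reg}
\psi^n=\cG_{\bv^n,a^n}\big(\psi_0,g_n(\psi^n)\big),\qquad g_n(\psi):=\cF(\psi_+)+\cC_n(\psi_+).
\end{equation}
The kernel $k_n$ is symmetric, and it is monotone if $k$ is. Constants $C$ do not depend on $n$, $\bv^n$ or $a^n$. Inside proofs we often omit the superscript $n$.

\begin{Lemma}[Minimum principle and mass balance]\label{Lreg}
Equation \eqref{reg} has a unique solution in $L^\infty(0,T;L^1(\Omega;\cX))$. It is nonnegative, $\|\psi^n(t)\|_{L^1(\Omega;\cX)}\le C$, and
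\begin{equation}\label{bal}
\Big[\int_{\Omega_\infty}r\psi^n\Big]_0^t=\int_0^t\!\!\int_\Omega\big(a^nN(\psi^n)-P(\psi^n)\big).
\end{equation}
\end{Lemma}

\begin{proof}
A bounded kernel defines a bounded bilinear operator on $\cX$. Owing to the normalization, $g_n:\cX\to\cX$ is globally Lipschitz, uniformly in $(t,x)$. Picard iteration based on Lemma~\ref{Llin} gives existence and uniqueness. Where $\psi<0$ we have $g_n(\psi)\ge0$, so \eqref{kato} for $-\psi$ shows that $\psi\ge0$.

Let $\zeta(t,r)$ be globally Lipschitz. Taking $F(u)=u$ and $\varphi=\zeta\chi_R$ in \eqref{ren} and letting $R\to\infty$, we obtain
\begin{equation}\label{mom}
\Big[\int_{\Omega_\infty}\zeta\psi\Big]_0^t=\int_0^t\!\!\int_{\Omega_\infty}\Big(\psi\big(\partial_t\zeta+a\partial_r(\tau\zeta)\big)+\zeta g_n(\psi)\Big).
\end{equation}
The symmetry of $\kappa$ gives $2\int_0^sr\kappa(r,s)\dd r=s$, and hence $\int r\cF\dd r=-P$. Moreover, $\int\cF\dd r\le K\int\psi\dd r$, $\int r\cC_n\dd r=0$ and $\int\cC_n\dd r\le0$. The choices $\zeta=r$ and $\zeta=1+r$ complete the proof.
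\end{proof}

The next lemma needs no structure of the kernel. It is a continuous counterpart of the induction on the size used in \cite{LMd}.

\begin{Lemma}[Uniform integrability]\label{Lui}
The sequences $\psi^n$ and $\cF^+(\psi^n)$ are relatively weakly compact in $L^1(Q_\infty)$. For finite $R$, the sequence $k_n(r,s)\psi^n(r)\psi^n(s)$ is relatively weakly compact in $L^1(Q_R\times\R_0)$. In particular, $g_n(\psi^n)$ is relatively weakly compact in $L^1_{\rm loc}$.
\end{Lemma}

\begin{proof}
Fix $R$ and $\lambda>0$. With $K_R:=\sup_{s\le R}\bar k_R(s)$, put
\[
\Lambda(t,r):=\lambda\exp(\lambda K_Rrt),\qquad\Lambda_*:=\Lambda(T,R),\qquad u:=\min(\psi,\Lambda)\one_{r<R},\qquad e:=\psi-u .
\]
Since $\Lambda(s)\Lambda(r-s)=\lambda\Lambda(r)$, we have $\cC_n^+(u)\le\lambda K_Rr\Lambda\le\cL\Lambda$ for $r<R$. Here and in the rest of this proof, $k_n$ is the kernel associated with $\psi$. By its symmetry,
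\begin{align*}
\int_{r_0}^R\one_{e>0}\big(\cC_n(\psi)-\cL\Lambda\big)\dd r
&\le\int_{r_0}^R\big(\cC_n^+(\psi)-\cC_n^+(u)\big)\dd r-\int_{r_0}^R\!\!\int_{\R_0}k_ne(r)\psi(s)\dd s\dd r\\
&\le\int_{r_0}^R\!\!\int_{\R_0}k_ne(r)\Big(u(s)+\frac12e(s)-\psi(s)\Big)\dd s\dd r\\
&=-\frac12\int_{r_0}^R\!\!\int_{\R_0}k_ne(r)e(s)\dd s\dd r .
\end{align*}
Thus \eqref{kato} for $\psi-\Lambda$ and Gronwall's lemma give
\begin{equation}\label{excess}
\int_{\Omega_R}e(t)+\frac12\int_0^t\!\!\int_{\Omega_R\times\R_0}k_ne(r)e(s)\le C\int_{\Omega_\infty}(\psi_0-\lambda)_++C\int_0^t\!\!\int_{\{\psi>\lambda\}}\cF^+(\psi),
\end{equation}
with $C$ independent of $R$ and $\lambda$.

Let $\omega_\lambda(t):=\sup_n\int_{\Omega_\infty}(\psi^n(t)-\lambda)_+$ and $\omega:=\lim_{\lambda\to\infty}\omega_\lambda$. For $j>r_0$ we have $\psi\le j\one_{r<j}+(\psi-j)_++\psi\one_{r\ge j}$. Hence, for every measurable $E\subset\Omega_\infty$,
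\begin{equation}\label{frag}
\int_E\cF^+(\psi(t))\le\int_E\Gamma_j+2K\omega_j(t)+\frac Cj,\qquad\Gamma_j(r):=2Kj\int_{r_0}^j\one_{r<s}\,\kappa(r,s)\dd s .
\end{equation}
By Fubini's theorem, $\Gamma_j\in L^1(\R_0)$. Also $|\{\psi(t)>\lambda\}|\le C/\lambda$ and $\int_{\Omega_\infty}(\psi-\Lambda_*)_+\le\int_{\Omega_R}e+C/R$. Letting $\lambda\to\infty$ in \eqref{excess}, we find
\[
\omega(t)\le\frac CR+\frac Cj+C\int_0^t\omega_j .
\]
Now let $R,j\to\infty$. Gronwall's lemma gives $\omega=0$, so $\omega_j\to0$ in $L^1(0,T)$. Together with \eqref{frag}, this shows that $\psi^n$ and $\cF^+(\psi^n)$ are uniformly integrable. Their first moments are bounded, and the Dunford--Pettis theorem gives the first assertion.

It follows that the right-hand side of \eqref{excess} tends to zero as $\lambda\to\infty$, uniformly in $n$. On $Q_R\times\R_0$,
\[
k_n\psi(r)\psi(s)\le k_ne(r)e(s)+\Lambda_*\big(\bar k_R(s)\psi(s)+K_R\psi(r)\one_{s<R}\big).
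\]
The first term is uniformly small in $L^1$ for large $\lambda$. For fixed $\lambda$ the second is relatively weakly compact, because $\bar k_R(s)=o(s)$. This proves the second assertion. On $Q_R$, the functions $\cC_n^\pm(\psi^n)$ are images of $k_n\psi^n(r)\psi^n(s)$ under fixed bounded linear maps, which gives the last one.
\end{proof}

For monotone kernels we use the classical mass-flow form of the coagulation operator. That monotonicity yields convex Lyapunov functionals is known; see \cite{LMc}. For $\psi\ge0$ put
\[
\cJ_\psi f(r):=\int_{\R_0}\psi(s)\big(k_n(r-s,s)f(r-s)-k_n(r,s)f(r)\big)\dd s .
\]
Writing $r=(r-s)+s$ in the gain term, and changing variables, we see that
\begin{equation}\label{jump}
r\,\cC_n(\psi)=\cJ_\psi(r\psi),\qquad\int\zeta\,\cJ_\psi f\dd r=\iint k_n(r,s)\psi(s)f(r)\big(\zeta(r+s)-\zeta(r)\big)\dd s\dd r .
\end{equation}

\begin{Lemma}[No loss of mass to infinite lengths]\label{Ltight}
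Let $k$ be bounded and monotone. Suppose that $\psi^\infty\in L^1(Q;\cX)$ and that $\int\zeta\psi^n\dd r\to\int\zeta\psi^\infty\dd r$ in $L^1(Q)$ for all $\zeta\in L^\infty(\R_0)$. Then, for every $t$,
\[
y_R(t):=\limsup_{n\to\infty}\int_\Omega\int_R^\infty r\psi^n(t)\to0\qquad\text{as }R\to\infty .
\]
\end{Lemma}

\begin{proof}
We estimate the flux towards large lengths only for the part of $\psi$ below a fixed level. Let $R\ge R_0>\max(1,r_0)$, and put
\[
\Lambda:=\frac{\lambda}{1+r},\qquad e:=(\psi-\Lambda)_+,\qquad f:=r\min(\psi,\Lambda),\qquad E:=\{r>R\}\cup\{e>0\}.
\]
We claim that
\begin{equation}\label{super}
\one_{e=0}\,r\,\cC_n(\psi)\ge\cJ_\psi f .
\end{equation}
Where $e(r)=0$, this follows from \eqref{jump}, because $f\le r\psi$ with equality at $r$. Where $e(r)>0$, we have $f(r-s)\le f(r)$, since $r\Lambda$ is increasing. The monotonicity of $k_n$ then gives $\cJ_\psi f(r)\le0$.

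Add \eqref{mom} with $\zeta=r(1-\chi_R)$ to \eqref{kato} for $\psi-\Lambda$ with $\zeta=r\chi_R$. Since $r|\chi_R'|\le2$ and $r|\Lambda'|\le\Lambda$, all terms containing $a$ are bounded by $C\psi\one_E$. The reaction terms add up to $r(1-\chi_R\one_{e=0})g_n(\psi)$. Using $\int r\cC_n\dd r=0$ and \eqref{super}, we obtain
\begin{equation}\label{tail}
\Big[\int_{\Omega_\infty}r\big((1-\chi_R)\psi+\chi_Re\big)\Big]_0^t\le C\int_0^t\!\!\int_{\Omega_\infty}\one_E\big(\psi+r\cF^+(\psi)\big)-\int_0^t\!\!\int_{\Omega_\infty}\chi_R\,\cJ_\psi f .
\end{equation}
The function $r\mapsto\chi_R(r)-\chi_R(r+s)$ is nonnegative and vanishes for $r>2R$. It is at most $\min(s,2R)/R$, and its integral over $(0,\infty)$ is at most $\min(s,2R)$. As $f\le\min(\lambda,r\psi)$, \eqref{jump} gives
\[
-\int\chi_R\,\cJ_\psi f\dd r\le K\rho^n_R\min\Big(\lambda,\frac{\rho_R^n}R\Big),\qquad\rho_R^n:=\int\min(r,2R)\psi^n\dd r .
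\]
By hypothesis, $\rho^n_R$ converges in $L^1(Q)$ to a function bounded by $\rho:=\int r\psi^\infty\dd r\in L^1(Q)$.

Split the first integral on the right of \eqref{tail} at $r=R_0$. For the part with $r>R_0$, use $\int_{R_0}^\infty r\cF^+\dd r\le K\int_{R_0}^\infty r\psi\dd r$. The part with $r<R_0$ is taken over a subset of $\{e>0\}$, which has measure at most $C/\lambda$. By Lemma~\ref{Lui} it is at most $R_0\,\epsilon(\lambda)$, where $\epsilon(\lambda)\to0$ as $\lambda\to\infty$. Consequently,
\[
y_{2R}(t)\le\int_{\{r>R\}\cup\{\psi_0>\Lambda\}}r\psi_0+C\int_0^ty_{R_0}+CR_0\,\epsilon(\lambda)+K\int_Q\rho\min\Big(\lambda,\frac\rho R\Big).
\]
Let $R\to\infty$, then $\lambda\to\infty$, and then $R_0\to\infty$. The last term vanishes in the first limit by dominated convergence. The bounded function $y:=\lim_Ry_R$ therefore satisfies $y(t)\le C\int_0^ty$, and so $y=0$.
\end{proof}

\begin{Lemma}[High-order moments without coagulation]\label{Lmom}
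Under {\rm(A5)(c)}, for all $R\in\R$ and $t\le T$,
\[
\int_{\Omega_\infty\cap\{r>R+1+\Phi KT\}}w\psi^n(t)\le C\int_{\Omega_\infty\cap\{r>R\}}w\psi_0 .
\]
\end{Lemma}

\begin{proof}
Use \eqref{mom} with $\zeta:=\min(w,j)\min\big(1,(r-R-\Phi Kt)_+\big)$. Then $\partial_t\zeta+a\partial_r(\tau\zeta)\le C\zeta$. Since $\zeta$ is nondecreasing in $r$, we also have $\int\zeta\cF^+(\psi)\dd r\le2K\int\zeta\psi\dd r$. Apply Gronwall's lemma and let $j\to\infty$.
\end{proof}

\begin{Lemma}[Pointwise bounds]\label{Lbar}
Let $r_0>0$, $\kappa(r,s)\le K/s$, and let $k$ be bounded and monotone. The upper bound in \eqref{two} implies $\psi^n\le Cr^{-1}(1+r)^{-\theta_1}$ in $Q_\infty$. If both bounds in \eqref{two} hold, then also $\psi^n\ge1/C$ in $Q_{r_1}$.
\end{Lemma}

\begin{proof}
The function $H(y):=(1+y)^{-\theta_1}$ satisfies
\begin{equation}\label{H}
\int_0^y\frac{H(s)}s\big(H(y-s)-H(y)\big)\dd s\le C_1\frac y{1+y}H(y),\qquad C_1=C_1(\theta_1).
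\end{equation}
Indeed, for $s\le y/2$ the difference is at most $\theta_12^{\theta_1+1}sH(y)/(1+y)$, and $H(s)\le1$. For $s>y/2$ the difference is at most $\min(1,\theta_1y)$, and $H(s)/s\le2^{\theta_1+1}H(y)/y$.

Define $B(t)$ and $\ell(t)$ by the linear equations
\[
B'=\big(2K^2+(1+\theta_1)\Phi K\big)B,\quad B(0)=B_0,\qquad\theta_1\ell'=KC_1B\ell,\quad\ell(0)=1 .
\]
Put $y:=r/\ell(t)$, $h:=B(t)H(y)$ and $\Lambda:=h/r$. Since $\tau\le Kr$ and $r|\partial_r\Lambda|\le(1+\theta_1)\Lambda$, we have
\[
\cL\Lambda\ge\Big(2K^2+KC_1B\frac y{1+y}\Big)\Lambda .
\]
Let $u:=\min(\psi,\Lambda)$, and consider a point where $\psi(r)>\Lambda(r)$. As $h$ is decreasing,
\[
\cF^+(u)(r)\le2K^2\int_r^\infty\frac{h(s)}{s^2}\dd s\le2K^2\Lambda(r).
\]
By \eqref{jump}, the monotonicity of $k_n$, the equality $ru(r)=h(r)$, and \eqref{H},
\[
r\,\cC_n(u)(r)\le K\int_0^r\frac{h(s)}s\big(h(r-s)-h(r)\big)\dd s\le KC_1B\frac y{1+y}h(r).
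\]
Thus $g_n(u)\le\cL\Lambda$ on $\{\psi>\Lambda\}$. On this set, $g_n(\psi)-\cL\Lambda\le|g_n(\psi)-g_n(u)|$. The norm of the last function in $\cX$ is at most $C_n\|(\psi-\Lambda)_+\|_{\cX}$, where $C_n$ is the Lipschitz constant of $g_n$. Now \eqref{kato} with $\zeta=1+r$ and Gronwall's lemma give $\psi\le\Lambda$. This is the upper bound, since $\Lambda$ does not depend on $n$.

It follows that $g_n(\psi)\ge-C_2\psi$, with $C_2$ independent of $n$. Applying \eqref{kato} on $\Omega_{r_1}$ to $c_0e^{-C_2t}-\psi$ gives the lower bound.
\end{proof}

\begin{Lemma}[Square integrability]\label{LL2}
Under the hypotheses of Theorem~\ref{T1}{\rm(iii)},
\[
\|W\psi^n(t)\|_2^2+2\int_0^t\!\!\int_{\Omega_\infty}AW^2|\nabla\psi^n|^2\le e^{Ct}\|W\psi_0\|_2^2 .
\]
\end{Lemma}

\begin{proof}
Use \eqref{chain} with $F(u)=u^2$ and $\zeta=W^2$, and approximate the data by truncation. If $Wu_0,Wg\in L^2$, then $u=\cG_{\bv,a}(u_0,g)$ satisfies $Wu\in L^\infty(0,T;L^2)$ and
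\begin{equation}\label{L2}
\big[\|Wu\|_2^2\big]_0^t+2\int_0^t\!\!\int_{\Omega_\infty}AW^2|\nabla u|^2\le\int_0^t\!\!\int_{\Omega_\infty}W^2(Cu^2+2ug).
\end{equation}
Let $\psi\ge0$ and $f:=W\psi$. Then $W\cF^+(\psi)\le2K^2\int_r^\infty f(s)s^{-1}\dd s$. By Hardy's inequality, its norm in $L^2(\R_0)$ is at most $4K^2\|f\|_2$. If $k\ne0$, then $W$ is subadditive, and so $W\cC_n(\psi)\le\cJ_\psi f$. Since $\sup k_n\int\psi\dd r\le n^2$, Young's inequality gives $\|W\cC_n^\pm(\psi)\|_2\le n^2\|f\|_2$. By \eqref{L2}, the Picard iterates for \eqref{reg} are bounded in the weighted $L^2$ norm. Hence \eqref{L2} applies to $\psi^n$. Finally, by monotonicity,
\[
2\int f\cJ_\psi f\dd r\le\iint\psi(s)f(r)^2\big(k_n(r-s,s)\one_{r-s>r_0}-k_n(r,s)\big)\dd s\dd r\le0 .
\]
Gronwall's lemma completes the proof.
\end{proof}

\section{Proof of the main theorems}\label{S4}

We first prove Theorem~\ref{T1}. A time delay decouples the three equations, and a single limit removes all regularizations.

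\subsection{Existence of a solution to the approximating problem}
Fix $\bar p>\max(p_+,d,3)$ and put $h:=T/n$. Let $m^n(t)$ be the nearest point of $[1/n,n]^I$ to $\tilde\psi^n(t-h)$, and let $a^n(t):=\phi^n(t-h)$. For negative times we use the initial values. We seek $\bv^n\in L^{\bar p}(0,T;V_{\bar p})\cap C([0,T];\Lnd)$, with $\bv^n(0)=\bv_0$, satisfying \eqref{wNS} for $\bw\in V_{\bar p}$ with the stress
\[
\bS^n+\tfrac1n|\bD\bv^n|^{\bar p-2}\bD\bv^n,\qquad\bS^n:=\bS(m^n,\bD\bv^n).
\]
The function $\psi^n$ is to solve \eqref{reg}, and
\begin{equation}\label{regphi}
\phi^n=\cG^0_{\bv^n}(\phi_0,P^n-\phi^nN^n),\qquad N^n:=\min(N(\psi^n),n),\qquad P^n:=\min(P(\psi^n),\Phi n).
\end{equation}

Suppose that the solution is known up to time $jh$, with $0\le\phi^n\le\Phi$. Then $m^n$ and $a^n$ are known up to time $(j+1)h$. The regularized stress is a monotone Carath\'eodory function with growth and coercivity of order $\bar p$. Since $2\bar p'\le\bar p$, the velocity is an admissible test function. The classical Galerkin and monotonicity argument \cite[Chapter~2, \S5]{Lions} extends $\bv^n$ to time $(j+1)h$ and gives the energy identity. Lemma~\ref{Lreg} then extends $\psi^n$, and Picard iteration solves the linear equation \eqref{regphi}. By (A2) and (A3),
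\[
P(\psi)\le2Kr_0\int\psi\dd r\le2K^2N(\psi),
\]
so $0\le P^n\le\Phi N^n$. Applying \eqref{kato} to $-\phi^n$ and to $\phi^n-\Phi$, we get $0\le\phi^n\le\Phi$. After $n$ steps the solution is defined on $[0,T]$.

\subsection{A priori estimates}
Testing \eqref{regphi} by $\phi^n$ bounds $\nabla\phi^n$ in $L^2(Q)$. By (A5) and Lemmas~\ref{Lreg} and~\ref{Lmom},
\begin{equation}\label{gam}
\sup_t\int_{\Omega_\infty}|\gamma|\psi^n(t)\le C,
\end{equation}
so $\varrho^n:=1+|m^n|$ is bounded in $L^1(Q)$. The energy identity, \eqref{growth} and Korn's inequality $\|\bv\|_{1,p_-}\le C(\|\bD\bv\|_{p_-}+\|\bv\|_2)$ give
\begin{equation}\label{en}
\sup_t\|\bv^n\|_2^2+\int_0^T\Big(\|\bv^n\|_{1,p_-}^{p_-}+(\bS^n,\bD\bv^n)+\tfrac1n\|\bD\bv^n\|_{\bar p}^{\bar p}+\alpha^*(\bv^n,\bv^n)_{\partial\Omega}\Big)\le C .
\end{equation}
In particular, the regularizing part of the stress tends to zero in $L^{\bar p'}(Q)$.

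Since $|\bS||\bD|=\bS\cdot\bD$, we have $|\bS^n|\le\bS^n\cdot\bD\bv^n+C\varrho^n$. Multiplying the first bound in \eqref{growth} by $|\bS^n|^{p_+-1}$, we find
\[
|\bS^n|^{p_+}\le K_1(\varrho^n)^b\big(|\bS^n|+\bS^n\cdot\bD\bv^n\big)^{p_+-1}\le C\big(\varrho^n+\bS^n\cdot\bD\bv^n\big)^{p_+-1+b}.
\]
Thus $\bS^n$ is bounded in $L^{p_+/(p_+-1+b)}(Q)$, and this exponent exceeds one. By interpolation, $\bv^n$ is bounded in $L^{p_-(d+2)/d}(Q)$, and this exponent exceeds two. Fix
\[
1<\sigma<\min\Big(p_-,\ \bar p',\ \frac{p_+}{p_+-1+b},\ \frac{p_-(d+2)}{2d}\Big).
\]
Then $\partial_t\bv^n$ is bounded in $L^\sigma(0,T;V_{\sigma'}^*)$. The embedding $V_{p_-}\subset\Lnd$ is compact. Passing to subsequences without relabelling, we obtain from the Aubin--Lions lemma
\begin{equation}\label{convv}
\begin{gathered}
\bv^n\rightharpoonup\bv\text{ in }L^{p_-}(0,T;V_{p_-}),\qquad\bv^n\to\bv\text{ in }L^{2\sigma}(Q)^d\text{ and in }C_{\rm weak}([0,T];\Lnd),\\
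\bS^n\rightharpoonup\overline{\bS}\text{ in }L^\sigma(Q)^{d\times d}.
\end{gathered}
\end{equation}
Hence \eqref{wNS} holds with $\overline{\bS}$ in place of $\bS$.

\subsection{Convergence of the moments}
By Lemma~\ref{Lui} we may assume that $\psi^n\rightharpoonup\psi$ in $L^1(Q_\infty)$, that $g_n(\psi^n)\rightharpoonup g$ in $L^1_{\rm loc}$, and that $P^n-\phi^nN^n$ converges weakly in $L^1(Q)$. Lemma~\ref{Lstab}, applied to $\cG^0$, gives $\phi^n\to\phi$ in $L^1(Q)$ and weakly at each time. The limit is bounded and belongs to $C([0,T];L^1(\Omega))$, and hence to $C([0,T];L^2(\Omega))$. Also $a^n\to\phi$ in $L^1(Q)$. A second application of Lemma~\ref{Lstab} shows that
\begin{equation}\label{limpsi}
\psi=\cG_{\bv,\phi}(\psi_0,g),\qquad\psi^n(t)\rightharpoonup\psi(t)\text{ in }L^1_{\rm loc}\text{ for every }t .
\end{equation}
The same lemma gives
\begin{equation}\label{avg}
\int\zeta\psi^n\dd r\to\int\zeta\psi\dd r\quad\text{in }L^1(Q)
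\end{equation}
for every locally bounded $\zeta$ such that $\lim_{R\to\infty}\limsup_n\int_Q\int_R^\infty|\zeta|\psi^n=0$. This condition holds whenever $\zeta=o(r)$, and in particular for bounded $\zeta$ and for $\zeta=\bar k_R$. It also holds for $\zeta=\gamma$. In case (b) of (A5) this follows from Lemma~\ref{Ltight} and Fatou's lemma in time, and in case (c) from Lemma~\ref{Lmom}. Therefore $m^n\to\tilde\psi$ in $L^1(Q)$ and, along a subsequence, almost everywhere.

On $Q_R$ we have $g_n(\psi^n)\ge-c^n\psi^n$, where $c^n:=K+\int\bar k_R\psi^n\dd r$ converges in $L^1(Q)$ to some $c$. By Egorov's theorem, the inequality passes to the weak limit: $g\ge-c\psi$ on $Q_R$. Lemma~\ref{Lpos} now shows that $\tilde\psi\in(0,\infty)^I$ almost everywhere. Thus $\tilde\psi$ lies in the set on which $\nu$ is continuous, and
\begin{equation}\label{meas}
\bS^n-\bS(\tilde\psi,\bD\bv^n)\to0\quad\text{in measure on }Q .
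\end{equation}
Up to this point we have not needed to identify $g$, which depends on the limiting shear rate.

\subsection{Identification of the stress and of the reaction terms}
Let $\bD\bv^n$ generate the Young measure $(\pi_z)$. By \eqref{convv} and \eqref{meas},
\[
\bD\bv(z)=\int\bD\dd\pi_z,\qquad\overline{\bS}(z)=\int\bS(\tilde\psi(z),\bD)\dd\pi_z .
\]
By \eqref{en} and lower semicontinuity, $\int\bS(\tilde\psi(z),\bD)\cdot\bD\dd\pi_z<\infty$ for almost every $z$. For such $z$ and $p:=p(\tilde\psi(z))$, \eqref{growth} shows that $|\bD|^p$ and $|\bS(\tilde\psi(z),\bD)|^{p'}$ are $\pi_z$-integrable. Apply Lemma~\ref{Ldc} to
\[
\bu^n:=\bv^n-\bv,\qquad\bH^n:=\bS^n-\overline{\bS}+\tfrac1n|\bD\bv^n|^{\bar p-2}\bD\bv^n-(\bv^n\otimes\bv^n-\bv\otimes\bv).
\]
The last two terms tend to zero strongly and do not affect the Young measure. We obtain
\[
\int\big(\bS(\tilde\psi(z),\bD)-\overline{\bS}(z)\big)\cdot\big(\bD-\bD\bv(z)\big)\dd\pi_z=0 .
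\]
The second factor has mean zero, so $\overline{\bS}(z)$ may be replaced by $\bS(\tilde\psi(z),\bD\bv(z))$. By strict monotonicity, $\pi_z$ is a Dirac mass. Hence $\overline{\bS}=\bS(\tilde\psi,\bD\bv)$ and, along a subsequence, $(\bv^n,\bD\bv^n)\to(\bv,\bD\bv)$ almost everywhere.

The fragmentation rates now converge boundedly almost everywhere. Therefore $\cF(\psi^n)\rightharpoonup\cF(\psi)$ in $L^1(Q_\infty)$ and $P(\psi^n)\rightharpoonup P(\psi)$ in $L^1(Q)$. By uniform integrability, the truncations in \eqref{regphi} cause errors that tend to zero in $L^1(Q)$. Together with \eqref{avg}, this gives \eqref{wphi}.

For the coagulation term, apply \eqref{avg} to $\zeta=1$ and to a countable dense subset of $C_c(\R_0)$. Along a subsequence and for almost every $(t,x)$, the measures $\psi^n(t,x,r)\dd r$ are then bounded and converge vaguely to $\psi(t,x,r)\dd r$. The same follows for their tensor squares. We may also assume that $\|\psi^n\|_{\cX}/n\to0$ almost everywhere. Then, for almost every $(t,x)$, $k_n\to k(\cdot,\cdot,\bv,\bD\bv)$ uniformly on compact subsets of $\R_0^2$. For $\varphi\in C_c(\R_0^2)$ this gives
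\[
\iint\varphi\,k_n\psi^n(r)\psi^n(s)\dd r\dd s\to\iint\varphi\,k\,\psi(r)\psi(s)\dd r\dd s\quad\text{almost everywhere in }Q .
\]
This identifies every weak limit provided by Lemma~\ref{Lui} as $k\psi(r)\psi(s)$. Hence $\cC^\pm(\psi)\in L^1_{\rm loc}$ and $g=\cF(\psi)+\cC(\psi)$. By \eqref{limpsi} and Lemma~\ref{Llin}, $\psi$ is a renormalized solution of \eqref{psi}. Thus $(\bv,\psi,\phi)$ is a weak solution.

\subsection{Energy, mass, regularity and pressure}
Inequality \eqref{energy} follows from the approximate energy identity, \eqref{convv} and Fatou's lemma. Adding \eqref{bal} to the integral of the monomer equation \eqref{regphi}, we obtain
\[
\int_\Omega\phi^n(t)+\int_{\Omega_\infty}r\psi^n(t)=E_0+\int_0^t\!\!\int_\Omega\big(a^nN(\psi^n)-\phi^nN^n+P^n-P(\psi^n)\big)\to E_0 .
\]
With \eqref{limpsi}, this gives \eqref{mass}. If $k$ is bounded and monotone, Lemma~\ref{Ltight} shows that $\int r\psi^n(t)\to\int r\psi(t)$, which proves (ii).

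In case (iii), the bound of Lemma~\ref{LL2} passes to the limit for every $t$. It gives $\limsup_{t\to0}\|W\psi(t)\|_2\le\|W\psi_0\|_2$. Together with the continuity of $\psi$ in $L^1_{\rm loc}$, this yields strong convergence as $t\to0$. Since $\psi,\nabla\psi\in L^2_{\rm loc}$, we may let $F'\to1$ and $F''\to0$ boundedly in \eqref{ren}, and we obtain the usual weak form.

For (iv), set
\[
\langle\mathcal R,\bw\rangle:=(\bS-\bv\otimes\bv,\nabla\bw)+\alpha^*(\bv,\bw)_{\partial\Omega}-\langle\bff,\bw\rangle ,
\]
so that $\mathcal R\in L^\sigma(0,T;(W^{1,\sigma'}(\Omega)^d)^*)$. In a $C^{1,1}$ domain, the inverse $\mathcal N$ of the Neumann Laplacian maps mean-free functions in $L^{\sigma'}$ boundedly into $W^{2,\sigma'}$. Define a mean-free $q\in L^\sigma(Q)$ by $(q,z):=\langle\mathcal R,\nabla\mathcal Nz\rangle$ for mean-free $z$. If $\bw\cdot\bn=0$, test \eqref{wNS} by $\bw-\nabla\mathcal N\diver\bw\in V_{\sigma'}$. Since $\bv$ is orthogonal to gradients, this gives (iv). Theorem~\ref{T1} is proved. \hfill$\Box$

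\subsection{Viscosity laws without growth restrictions}
We turn to Theorem~\ref{T2}. Since $\theta_1>\theta$, Lemma~\ref{Lbar} provides $0<c_1<c_2$ such that $\tilde\psi^n\in[c_1,c_2]^I$ for every choice of $\bv^n$ and $a^n$. These constants do not depend on $\nu$. Let $\hat m$ be the nearest point of $[c_1,c_2]^I$ to $m$. The viscosity $\nu(\hat m,\cdot)$ satisfies (A6) with $b=0$.

In the proof above, (A5) was used only to obtain \eqref{gam} and to obtain \eqref{avg} for $\zeta=\gamma$. Both now follow from the bound $|\gamma|\psi^n\le C(1+r)^{\theta-\theta_1-1}$. We thus get a weak solution for the modified viscosity that satisfies (i)--(iv). In the limit $\tilde\psi\in[c_1,c_2]^I$, so it solves the original problem. For the last assertion of the theorem, repeat the argument with $c_1=0$. \hfill$\Box$

\begin{Remarkno}
If $k=0$ and the initial chain lengths are bounded, then they stay bounded on $[0,T]$ by Lemma~\ref{Lmom}, and so does $M_2/M_1$. After truncating this quotient, Theorem~\ref{T1} covers Flory's law for every such integrable $\psi_0\not\equiv0$, even if part of $\Omega$ is initially free of polymer.

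With coagulation, some condition beyond integrability is to be expected for the weight average. Take $A=k=1$ and $\bv=0$, $\phi=\beta=0$. Formally, $M_1$ solves the heat equation and $\frac{\rm d}{{\rm d}t}\int_\Omega M_2=\int_\Omega M_1^2$, which need not be integrable at $t=0$ for data in $L^1$.

Some cases are not settled here. For kernels that are unbounded or not monotone we obtain only the inequality \eqref{mass}, and the viscosity may depend only on sublinear moments. Unbounded fragmentation rates are not treated, nor is Flory's law when coagulation and an initially polymer-free region are both present.
\end{Remarkno}

\end{document}
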